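\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dilution of axion dark radiation by renormalizable thermal inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radial Peccei-Quinn (PQ) scalar can dominate the early Universe and decay
into more relativistic axions than observations allow. Thermal inflation by a
gauged $U(1)$ Higgs field has been proposed to dilute them, using a tuned or
nonrenormalizable potential and a PQ scalar that decays beforehand. We show
that neither is needed. For the renormalizable $B-L$ potential we derive an
upper bound on $\Delta N_{\rm eff}$ that holds for any lifetime and any initial
abundance of the PQ scalar. It is saturated within a factor of about two for
both short and long lifetimes. It admits a loop-suppressed visible branching
ratio, and a lifetime more than $10^5$ times the Hubble time of thermal
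inflation. We also bound the entropy released in the flaton decay chain.
Nonthermal leptogenesis with hierarchical right-handed neutrinos, previously
disfavored in this cosmology, then succeeds with a lightest mass of
$2\times10^8$ GeV, provided that the flaton abundance after the transition is
at least six percent of its usually assumed value.
\end{abstract}

\maketitle

\section{Introduction}

Inflation and reheating supply the initial conditions of the hot Universe, but
observations say little about the interval between reheating and
nucleosynthesis. Scalar fields that break symmetries at intermediate scales may
dominate the energy density during that interval. Two such symmetries have
independent motivations. The Peccei-Quinn (PQ) symmetry~\cite{PQ} solves the
strong CP problem, and the breaking of gauged $B-L$ gives Majorana masses to
right-handed (RH) neutrinos.

In the KSVZ model~\cite{KSVZ}, the radial PQ scalar $s$ decays into axions with
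the width $\Gamma_s\simeq m_s^3/(32\pi f^2)$, where $f$ is the PQ scale. If it
cannot decay into the heavy quarks, it reaches the standard model (SM) through
a gluon loop, with the branching ratio
$Br\simeq4\alpha_s^2/(9\pi^2)\approx3\times10^{-5}$. A dominant PQ scalar
therefore leaves a Universe filled with axions, whereas the present limit on
dark radiation is~\cite{GH}
\begin{equation}
 \Delta N_{\rm eff}<0.107\qquad(95\%\ {\rm C.L.}).
\label{obs}
\end{equation}

Thermal inflation~\cite{LS} is a short period of vacuum domination, during
which a plasma holds a scalar field, the flaton, at the origin. Hattori,
Kobayashi, Omoto and Seto~\cite{HKOS} proposed to dilute the axions in this
way. They took a gauged flaton, since a flaton with a global symmetry produces
Goldstone bosons of its own~\cite{AK}, and obtained $\Delta N_{\rm eff}=0.05$
with one $e$-fold. Their analysis has three limitations. First, their
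renormalizable potential works only if radiative corrections cancel, which led
them to a nonrenormalizable one. Second, the PQ scalar must decay before
thermal inflation. Third, they concluded that nonthermal leptogenesis with
hierarchical RH neutrinos is not a promising source of baryons in this
cosmology.

Other work reduces the axion radiation by thermal dissipation or late
decays~\cite{MMNT}, or constrains the initial PQ condensate~\cite{MQS,SS}.
Supercooling in Coleman-Weinberg potentials is well known~\cite{CW,Witten}. It
has been studied in the classically conformal $B-L$ model~\cite{IOO,ISS} and
used there to dilute nonrelativistic axions~\cite{IKS}. Nonthermal leptogenesis
in that model has been realized with $M_1\gtrsim10^{11}$ GeV~\cite{HX,GOPR},
where $M_1$ is the lightest RH neutrino mass. For leptogenesis from the decay
of a supersymmetric $B-L$ Higgs field, see Ref.~\cite{BDS}.

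In this paper we remove the first two limitations and give a sufficient
condition under which the third fails. Our main result is the bound
(\ref{main}) on $\Delta N_{\rm eff}$. It does not depend on the initial PQ
abundance, because a larger abundance keeps the plasma hot and so prolongs the
inflation. That early decay products can trap a flaton was noted in
Ref.~\cite{LS}. To our knowledge, the resulting uniform bound is new, as are
the bound (\ref{bounce}) on nucleation for this potential and the bound
(\ref{yield}) on the RH neutrino yield.

\section{Thermal inflation in a Universe dominated by the PQ sector}

\subsection{Thermal inflation by a renormalizable potential}

We consider the minimal $B-L$ model with gauge coupling $g$, three RH neutrinos
$N_i$, and a Higgs field $\Phi$ of charge $2$. The PQ field $S$ and the heavy
quarks are neutral under $B-L$. We take the Majorana Yukawa couplings small
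enough to be neglected in the potential. With $\varphi=\sqrt2|\Phi|$, the
one-loop potential is
\begin{equation}
 V(\varphi)=V_0-\frac12\mu^2\varphi^2
 +\frac{3g^4}{4\pi^2}\varphi^4\left(\ln\frac{\varphi^2}{v^2}-\frac12\right).
\label{pot}
\end{equation}
For $\mu\ll m_\varphi$, the minimum lies at $\varphi=v$, and
\begin{equation}
 M_{Z'}=2gv,\qquad m_\varphi=\frac{\sqrt6}{\pi}g^2v,\qquad
 V_0=\frac{3M_{Z'}^4}{128\pi^2}=\frac{m_\varphi^2v^2}{16}.
\label{masses}
\end{equation}
The $\mu^2$ term only increases $V_0$. The Hubble rate of thermal inflation is
$H_V=\sqrt{V_0/3}/M_P$, where $M_P$ is the reduced Planck mass. Instantaneous
reheating would give $T_{\max}=0.091M_{Z'}$ for $g_*=106.75$.

No cancellation is imposed in Eq.~(\ref{pot}). The quartic coupling has been
traded for $v$ by dimensional transmutation~\cite{CW}, and the gauge loop that
spoils the wine bottle potential of Ref.~\cite{HKOS} now supplies the vacuum
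energy. This loop cannot be ignored in their nonrenormalizable potential
either. If the gauge boson provides the thermal mass, its one-loop vacuum
energy is about $6\times10^3$ times the tree-level $V_0$ at each point of their
Table~II.

The duration of inflation will be set by $\mu/m_\varphi$. To avoid a
cancellation in $\mu^2$, we require the portal $\lambda_S|\Phi|^2|S|^2$ to obey
\begin{equation}
 |\lambda_S|f^2\le2\mu^2 .
\label{portal}
\end{equation}
We take the Higgs portal $\lambda_H|\Phi|^2|{\cal H}|^2$ small and
nonpositive, so that it does not break the electroweak symmetry at $\varphi=0$.
As in Ref.~\cite{HKOS}, we do not address the sensitivity of scalar masses to
unknown heavier physics.

We assume, again following Ref.~\cite{HKOS}, that $\Phi$ starts at the origin
in equilibrium with the plasma. Annihilations of SM fermions and of $Z'$ pairs
into $\Phi\Phi^*$ have the summed cross section
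$(13/6+4)g^4/(\pi E_{\rm cm}^2)$. With Boltzmann statistics this gives a
production rate per equilibrium particle of
\begin{equation}
 \Gamma_{\rm eq}=\frac{37g^4}{48\pi^3}\,T ,
\label{contact}
\end{equation}
which we compare with $H_V$ in Sec.~\ref{results}.

\subsection{The end of thermal inflation}

The thermal mass is $g^2T^2$, so the origin becomes unstable at $T_0=\mu/g$.
However, a deeper minimum exists long before then, and bubbles could end the
inflation early. We now show that they do not.

Let $x=2g\varphi/T$. The gauge boson adds $3T^4J(x^2)/(2\pi^2)$ to the
potential. The Matsubara representation of the bosonic thermal
function~\cite{DJ}, valid for all $x\ge0$, is
\begin{align}
 J(x^2)-J(0)={}&\frac{\pi^2x^2}{12}-\frac{\pi x^3}{6}
 -\frac{x^4}{32}\ln\frac{x^2}{a_B}\nonumber\\
 &-\frac\pi3\sum_{n\ge1}\left[(\omega_n^2+x^2)^{3/2}-\omega_n^3
 -\frac32\omega_nx^2-\frac{3x^4}{8\omega_n}\right],
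\end{align}
with $\omega_n=2\pi n$ and $a_B=16\pi^2e^{3/2-2\gamma_E}$. The third derivative
of $(1+u)^{3/2}$ is negative, so every bracket is nonpositive. The first line
is therefore a lower bound at all field values.

Ring resummation adds $-T^4[(x^2+\Pi)^{3/2}-x^3-\Pi^{3/2}]/(12\pi)$, where
$\Pi T^2=4g^2T^2$ is the squared Debye mass. The derivative of this bracket
with respect to $x^2$ is at most $\frac32\sqrt\Pi$, so the ring term is at
least $-gT^4x^2/(4\pi)$. When we add Eq.~(\ref{pot}), the terms in $\ln x$
cancel. The full potential $V_T$, measured from the origin, obeys
\begin{equation}
 \frac{V_T}{T^4}\ge Ax^2-\frac{x^3}{4\pi}-\frac{3L}{32\pi^2}x^4,
\end{equation}
where
\begin{equation}
 A=\frac18\left(1-\frac{T_0^2}{T^2}-\frac{2g}{\pi}\right),\qquad
 L=\max\left\{0,\ \ln\frac{M_{Z'}}{4\pi e^{1/2-\gamma_E}T}\right\}.
\end{equation}
For $A>0$, put $D=(3L+1/A)/(32\pi^2)$. The elementary inequalities
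\begin{equation}
 \frac{x^3}{4\pi}\le\frac A2x^2+\frac{x^4}{32\pi^2A},\qquad
 Dx^4\le\frac A2x^2+\frac{D^2}{2A}x^6
\end{equation}
give $V_T\ge-C\varphi^6$ with $C=32g^6D^2/(AT^2)$.

We turn this into a bound on the bounce action $S_3$ by the three-dimensional
version of the method of Ref.~\cite{ST}. Let $G=\int d^3r(\nabla\varphi)^2$.
Stationarity of the action under dilations gives $\int d^3r\,V_T=-G/6$, and
hence $S_3=G/3$. The sharp Sobolev inequality~\cite{Talenti} states that
$\int d^3r\,\varphi^6\le16G^3/(27\pi^4)$. Thus $G/6\le16CG^3/(27\pi^4)$, or
\begin{equation}
 \frac{S_3}{T}\ge\frac{\pi^2}{4T\sqrt{2C}}
 =\frac{\pi^4\sqrt A}{g^3(3L+1/A)} .
\label{bounce}
\end{equation}

From now on we take
\begin{equation}
 g\le0.1,\qquad M_{Z'}\ge10^6\ {\rm GeV},\qquad \mu/m_\varphi\ge10^{-7}.
\label{range}
\end{equation}
For all temperatures above
\begin{equation}
 T_f\equiv1.2\,\mu/g
\end{equation}
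we then have $A>0.030$ and $L<15$, so that $S_3/T>210$. The origin is
metastable only for $T<M_{Z'}$, where $(T/H_V)^4<e^{130}$. The number of
bubbles per Hubble volume and time, of order $(T/H_V)^4e^{-S_3/T}$, is
therefore negligible. The flaton stays at the origin at least until $T=T_f$.

The symmetric plasma has $g_*\le116$. From Eq.~(\ref{masses}), its energy
density $\rho_r$ at $T_f$ satisfies
\begin{equation}
 \frac{\rho_r(T_f)}{V_0}
 \le\frac{16}{5}\times116\times\left(\frac{1.2\,\mu}{m_\varphi}\right)^4
 \le r\equiv770\left(\frac{\mu}{m_\varphi}\right)^4 .
\label{r}
\end{equation}
The ratio $r$ depends on $g$ and $v$ only through $m_\varphi$.

\subsection{Thermal inflation with a decaying PQ scalar}

While the flaton is trapped, the energy densities of the PQ scalar, the axions
and the plasma obey
\begin{align}
 \dot\rho_s+3H\rho_s&=-\Gamma_s\rho_s,\nonumber\\
 \dot\rho_a+4H\rho_a&=(1-Br)\Gamma_s\rho_s,\label{boltz}\\
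 \dot\rho_r+4H\rho_r&=Br\,\Gamma_s\rho_s,\nonumber
\end{align}
with $3M_P^2H^2=V_0+\rho_s+\rho_a+\rho_r$. At the initial time $t_0$ we set
$\rho_a=0$ and allow arbitrary $\rho_s$ and $\rho_r$. Let $t_f$ be the time at
which the temperature falls to $T_f$, and normalize $a(t_f)=1$. We assume
$a(t_0)\ll1$ and drop terms of that order. Define
\begin{equation}
 \eta=\frac{H_V}{\Gamma_s},\qquad
 \delta=\frac{r}{Br}(1+3\eta),\qquad
 \kappa=\frac{1}{1-1.6\,\delta^{1/4}} .
\end{equation}
The scenario of Ref.~\cite{HKOS} has $\eta\lesssim1$. We allow any $\eta$ and
require only $\delta\le0.05$.

The combination $a^4[(1-Br)\rho_r-Br\,\rho_a]$ is constant and nonnegative.
Hence
\begin{equation}
 \rho_a(t_f)\le\frac{1-Br}{Br}\,\rho_r(t_f)\le\frac{1-Br}{Br}\,rV_0 .
\label{rhoa}
\end{equation}
Next, we integrate the equation for $\rho_r$. Since $a^3\rho_s$ decreases with
time,
\begin{equation}
 \rho_r(t_f)\ge Br\,\Gamma_s\int_{t_0}^{t_f}a^4\rho_s\,dt
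 \ge Br\,\Gamma_s\,\rho_s(t_f)\int_0^1\frac{da}{H}.
\label{heat}
\end{equation}
Let $q=(\rho_s+\rho_a+\rho_r)/V_0$ at $t_f$. The quantity
$a^4(\rho_s+\rho_a+\rho_r)$ never decreases, so $H^2\le H_V^2(1+q/a^4)$ at all
earlier times. Therefore
\begin{equation}
 H_V\int_0^1\frac{da}{H}\ge\int_0^1\frac{a^2\,da}{\sqrt{a^4+q}}
 \ge\max\left\{\frac{1}{3\sqrt{1+q}},\ 1-\frac\pi2q^{1/4}\right\}.
\label{integral}
\end{equation}
The first entry uses $a^4\le1$, and the second uses
$\sqrt{a^4+q}\le a^2+\sqrt q$.

The first entry, with Eqs.~(\ref{rhoa}) and (\ref{heat}), gives
\begin{equation}
 q\le\frac{r}{Br}\left(1+3\eta\sqrt{1+q}\right)
 \le\delta\left(1+\frac q2\right),
\end{equation}
so that $q\le1.03\,\delta$. With this information, the second entry gives
\begin{equation}
 \rho_s(t_f)\le\frac{\kappa\,\eta\,r}{Br}\,V_0 .
\label{rhos}
\end{equation}
The initial densities have dropped out. The plasma cannot cool to $T_f$ until
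the PQ scalar has been diluted to the level (\ref{rhos}). Counting from the
time at which $V_0$ is half of the total density, the number of $e$-folds is
\begin{equation}
 N\ge-\frac14\ln(1.03\,\delta).
\end{equation}

\section{Relic abundances}

\subsection{Axion dark radiation}

After $t_f$ the transition takes place and the flatons decay. We assume only
that the mean pressure $P$ never exceeds $\rho/3$. Then $U=a^4\rho$ is
nondecreasing. Its value $U_\infty$ after all decays satisfies
$U_\infty\ge V_0$.

The Friedmann equation reads $(a\dot a)^2=U/(3M_P^2)$. For any $t\ge t_f$ it
implies
\begin{equation}
 a(t+\tau)-a(t)\le\sqrt{a^2(t+\tau)-a^2(t)}
 \le\left(\frac{2\tau}{M_P}\right)^{1/2}\left(\frac{U_\infty}{3}\right)^{1/4}.
\end{equation}
For an exponentially distributed lifetime with width $\Gamma$, we have
$\langle\sqrt\tau\rangle=\sqrt{\pi/(4\Gamma)}$, and so
\begin{equation}
 \langle a(t+\tau)-a(t)\rangle\le
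 \left(\frac{\pi}{2\Gamma M_P}\right)^{1/2}
 \left(\frac{U_\infty}{3}\right)^{1/4}.
\label{lifetime}
\end{equation}

The final comoving axion energy is
\begin{equation}
 U_a=\rho_a(t_f)+(1-Br)\rho_s(t_f)\langle a(t_f+\tau)\rangle .
\end{equation}
By Eq.~(\ref{lifetime}), the average is at most
$1+\sqrt{\pi\eta/2}\,(U_\infty/V_0)^{1/4}$. We insert Eqs.~(\ref{rhoa}) and
(\ref{rhos}) and divide by $U_\infty$. Each term then decreases with
$U_\infty$, so we may set $U_\infty=V_0$. The final axion fraction is at most
\begin{equation}
 F=770\left(\frac{\mu}{m_\varphi}\right)^4\frac{1-Br}{Br}
 \left[1+\kappa\,\eta\left(1+\sqrt{\frac{\pi\eta}{2}}\right)\right].
\label{F}
\end{equation}
For $F<1$ we arrive at
\begin{equation}
 \Delta N_{\rm eff}\le\frac{43}{7}\left(\frac{43/4}{g_*}\right)^{1/3}
 \frac{F}{1-F}.
\label{main}
\end{equation}
Here $g_*$ is evaluated after the decays. The prefactor is $2.86$ if they end
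above the electroweak scale. The bound holds for any initial PQ abundance and
any flaton width.

For a short-lived PQ scalar, $\eta\ll1$, Eq.~(\ref{main}) becomes
$\Delta N_{\rm eff}\lesssim2.2\times10^3(\mu/m_\varphi)^4/Br$. The limit
(\ref{obs}) is then met for
\begin{equation}
 \mu/m_\varphi\lesssim0.08\,Br^{1/4},
\end{equation}
which is $6\times10^{-3}$ for the loop value of $Br$. For a long-lived PQ
scalar, $\eta\gg1$, the bound is larger by $\kappa\sqrt{\pi/2}\,\eta^{3/2}$.

Both limits are essentially optimal. Suppose that the plasma comes entirely
from PQ decays, that reheating is prompt, and that $\delta,F\ll1$. Then the
first inequality in Eq.~(\ref{rhoa}) is an equality, which settles the case
$\eta\ll1$. For $\eta\gg1$, Eqs.~(\ref{boltz}) have the de Sitter solution
$\rho_s=(\eta-1)\rho_r/Br$. Afterwards $a^2=1+2H_V\tau$, so that
$\langle a\rangle\to\sqrt{\pi\eta/2}$, as in Eq.~(\ref{F}). The only remaining
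slack is that the transition may occur anywhere between $T_f$ and $T_0$, which
is a factor $1.2^4\simeq2.1$.

Equations (\ref{boltz}) use constant widths. Resonant decay, or a primordial
axion bath, can make the visible share of the radiation at $t_f$ smaller than
$Br$. Equation (\ref{heat}) involves only the visible partial width and is
unaffected. The argument then goes through with that share in place of $Br$ in
the $\eta$-independent terms of $\delta$ and $F$.

Gauging the flaton does not by itself prevent new axion production, because of
the portal $\lambda_S$. Including the mixing of $\varphi$ with $s$, we have
\begin{equation}
 \Gamma_{\varphi\to aa}
 =\frac{\lambda_S^2v^2m_\varphi^3}{32\pi(m_s^2-m_\varphi^2)^2},\qquad
 \Gamma_{\varphi\to N_1N_1}=\frac{M_1^2m_\varphi}{16\pi v^2},
\label{widths}
\end{equation}
the latter for $M_1\ll m_\varphi$. We take $f\ge v$, $m_sf\ge m_\varphi v$ and
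$|m_s^2-m_\varphi^2|\ge m_\varphi^2/2$. Equation (\ref{portal}) then limits the
ratio of the two widths to $8\mu^4/(m_\varphi M_1)^2$. The same limit applies
to $\varphi\to ss$ when it is open.

The transition also shifts the PQ minimum by $\lambda_Sv^2f/(2m_s^2)$. A sudden
shift stores at most $8(\mu/m_\varphi)^4V_0$ in PQ oscillations. These
contributions are negligible compared with Eq.~(\ref{F}) at the points
considered below.

As in Ref.~\cite{HKOS}, Eq.~(\ref{main}) counts the axions that descend from
the initial PQ scalar. Thermal production in the reheated plasma is a separate
contribution. Axions that thermalize and decouple above the electroweak scale
give $\Delta N_{\rm eff}=0.027$.

\subsection{Reheating and nonthermal leptogenesis}

The reheating temperature is usually computed by treating the flatons as cold
matter. Bubble collisions and self-scattering can invalidate this
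picture~\cite{MGK}. We therefore derive a bound that holds for any momentum
distribution.

Let $t_1$ be a time after the transition at which number-changing flaton
reactions have ceased and $N_{2,3}$ have decayed. We take
$M_{2,3}>m_\varphi$, neglect the axions, and treat the SM plasma as radiation
with $g_*=106.75$. Let $y$ be the flaton number density at $t_1$, divided by
the entropy density that the total energy would have as SM radiation. The cold
picture gives
\begin{equation}
 y_{\rm cold}=\frac{3T_{\max}}{4m_\varphi}=\frac{0.174}{g}.
\end{equation}

For $t>t_1$ we have $\dot U=Ha^4(\rho-3P)$. A particle of mass $m$ and energy
$E$ contributes $m^2/E$ to $a^3(\rho-3P)$. It therefore adds $m\,\dot a\,d\tau$
to $U$, where $d\tau=(m/E)dt$ is its proper time. The expansion decelerates,
and a particle that has aged by $\tau$ since $t_1$ is at a time
$t\ge t_1+\tau$. Thus $\dot a(t)\le\dot a(t_1+\tau)$. Over a proper lifetime
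$\tau$, the particle adds at most $m[a(t_1+\tau)-a(t_1)]$ to $U$, whatever its
momentum and whenever it was born.

We average over lifetimes with Eq.~(\ref{lifetime}). For each unstable species
$i$, let $Y_i$ be the total number of particles per final entropy, and define
\begin{equation}
 T_i=\left(\frac{90}{\pi^2g_*}\right)^{1/4}\sqrt{\Gamma_iM_P}.
\end{equation}
In terms of the final value of $aT$, we have
$(U_\infty/3)^{1/4}/\sqrt{\Gamma_iM_P}=aT/T_i$, and the comoving entropy is
$4U_\infty/(3aT)$. Summing over particles gives
\begin{equation}
 1\le\frac{U(t_1)}{U_\infty}+c\sum_iY_i\frac{m_i}{T_i},\qquad
 c=\frac43\sqrt{\frac\pi2}=1.67 .
\label{entropy}
\end{equation}
For one dominant species at rest, the known result~\cite{STurner} corresponds
to $c=1.42$, so the inequality loses less than twenty percent.

Now $U(t_1)/U_\infty=(Y_\varphi/y)^{4/3}\le Y_\varphi/y$. If $B$ is the
branching ratio of $\varphi\to N_1N_1$, then $Y_N\ge2BY_\varphi$. We also have
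$T_N=\sqrt K M_1$, where $K=\Gamma_N/H(T=M_1)$ is the usual decay parameter.
Equation (\ref{entropy}) becomes
\begin{equation}
 \frac{1}{Y_N}\le\frac{1}{2B}\left(\frac1y+c\,\frac{m_\varphi}{T_\varphi}\right)
 +\frac{c}{\sqrt K}.
\label{yield}
\end{equation}

The washout can also be bounded without knowing the temperature history. We use
the standard Boltzmann equation with decays and inverse decays~\cite{BDP}, in
which the washout rate is $W=\Gamma_Nz^2K_1(z)/4$ with $z=M_1/T$. Define
$\zeta^2=\Gamma_N/(KH)$. The plasma is only part of the total density, so
$\zeta\le z$. Since $z^2K_2(z)$ is decreasing,
\begin{equation}
 z^2K_1(z)\le z^2K_2(z)\le\zeta^2K_2(\zeta).
\end{equation}
Nonnegative pressure gives $dt\le\frac23d(1/H)$. Hence
\begin{equation}
 \int W\,dt\le\frac K3\int_0^\infty\zeta^3K_2(\zeta)\,d\zeta=\frac{8K}{3}.
\label{washout}
\end{equation}
With the CP asymmetry $\varepsilon$ of the $N_1$ decay, the baryon yield obeys
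\begin{equation}
 |Y_B|\ge\frac{28}{79}\,|\varepsilon|\,e^{-8K/3}\,Y_N .
\label{YB}
\end{equation}
Inverse decays create a further $N_1$ yield, which is below $0.024K$ by
Eq.~(\ref{washout}). For $K=0.1$ it adds about one percent to the right-hand
side of Eq.~(\ref{entropy}). Its net asymmetry has the same sign as that in
Eq.~(\ref{YB}), because each such particle decays after it is made.

The asymmetry can be maximal at small $K$. Take light neutrino masses $m_1=0$
and $m_3=0.05$ eV, and let the Casas-Ibarra matrix~\cite{CI} be a rotation by a
complex angle $\omega$ in the $1$--$3$ plane. For $M_3\gg M_1$,
\begin{equation}
 K=\frac{m_3|\sin\omega|^2}{1.1\times10^{-3}\,{\rm eV}},\qquad
 |\varepsilon|=\frac{3M_1m_3}{16\pi(174\,{\rm GeV})^2}
 \frac{|{\rm Im}\sin^2\omega|}{|\sin\omega|^2}.
\label{eps}
\end{equation}
Imaginary $\sin^2\omega$ saturates the Davidson-Ibarra bound~\cite{DI}. With
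this texture the $N_2$ asymmetry vanishes, and that of $N_3$ is smaller than
$\varepsilon$ by $|\sin\omega|^2M_1/M_3$, up to a logarithm. All flavored
asymmetries of $N_1$ have the same sign, so resolving flavors only reduces the
washout.

\subsection{Results}
\label{results}

Table~\ref{tab} evaluates Eq.~(\ref{main}) at three points with $g=0.1$ and
$Br=3\times10^{-5}$. For comparison, the temperatures tabulated in
Ref.~\cite{HKOS} correspond to $Br\simeq0.1$. At the loop value of $Br$, their
formula for $N$ is lower by two, and those particular points do not inflate.

\begin{table}[ht]
\caption{Quantities in thermal inflation by the potential (\ref{pot}).
Dimensionful entries are in GeV.}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$v$&$\mu$&$m_\varphi$&$H_V$&$\Gamma_s$&$\eta$&$N$&$\Delta N_{\rm eff}$\\\hline
$10^{8}$&$20$&$7.8\times10^5$&$4.6\times10^{-6}$&$10^{-11}$&
$4.6\times10^5$&$>2.7$&$\le0.014$\\\hline
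$10^{10}$&$10^4$&$7.8\times10^7$&$4.6\times10^{-2}$&$10^{-5}$&
$4.6\times10^3$&$>2.3$&$\le0.0095$\\\hline
$4\times10^{12}$&$10^7$&$3.1\times10^{10}$&$7.4\times10^3$&$10^5$&
$0.074$&$>3.7$&$\le9\times10^{-7}$\\\hline
\end{tabular}
\label{tab}
\end{table}

\subsubsection{$v=10^8$ and $10^{10}$ GeV cases}

Here the PQ scalar decays long after thermal inflation, which the scenario of
Ref.~\cite{HKOS} does not cover. The ratio $\Gamma_{\rm eq}/H_V$ at $T_f$ is
$130$ and $6$, respectively, so thermal contact lasts to the end. We take
$M_1\simeq m_\varphi/4$ to reheat the SM. Both points satisfy Eq.~(\ref{obs}),
even when a thermal axion population is added. We make no claim of
hierarchical leptogenesis at these scales.

\subsubsection{$v=4\times10^{12}$ GeV case}

Here the PQ scalar decays before thermal inflation. At its onset
$2\Gamma_{\rm eq}\simeq3.5H_V$, where $2\Gamma_{\rm eq}$ is the relaxation rate
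of the $\Phi$ density. The massless quanta then keep a thermal distribution as
they redshift. We choose
\begin{equation}
 (M_1,M_2,M_3)=(2\times10^8,\ 4\times10^{10},\ 1.5\times10^{11})\ {\rm GeV},
 \qquad K=0.1 .
\end{equation}
The heavier neutrinos change $V_0$ by $0.1\%$ and raise the thermal mass
squared by about $1\%$.

Equation (\ref{widths}) gives $\Gamma_{\varphi\to N_1N_1}=1.55$ GeV. The
competing width into Higgs pairs is $\lambda_H^2v^2/(8\pi m_\varphi)$, so
$B\ge1/2$ for $|\lambda_H|\le2.7\times10^{-7}$. The least favorable case is
$B=1/2$, for which $m_\varphi/T_\varphi=21.0$. Then Eq.~(\ref{yield}) reads
\begin{equation}
 1/Y_N\le1/y+40.4 .
\end{equation}
Equation (\ref{eps}) gives $|\varepsilon|=1.97\times10^{-8}$, and
Eq.~(\ref{YB}) yields
\begin{equation}
 |Y_B|\ge\frac{5.3\times10^{-9}}{1/y+40.4}>1.0\times10^{-10}
 \qquad\text{for }y\ge0.1 .
\end{equation}
This exceeds the observed $8.7\times10^{-11}$, which can be matched by the
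phase of $\omega$. The mechanism is nonthermal, since $Y_N\gtrsim0.02$ is five
times the relativistic equilibrium yield.

Two effects omitted from Eq.~(\ref{yield}) are small here. First, the $Z'$
mediates $N_1N_1$ annihilation with a cross section of order
$13m_\varphi^2/(192\pi v^4)$. Its rate is of order $10^{-4}H$ when the flatons
decay. Second, flatons at rest fill the $N_1$ states to an occupation number
\begin{equation}
 \frac{16\pi^2\,\Gamma_{\varphi\to N_1N_1}\,n_\varphi}{Hm_\varphi^3}
 \le0.0072\,\frac{H}{\Gamma_{\varphi\to N_1N_1}},
\end{equation}
where we used $m_\varphi n_\varphi\le3M_P^2H^2$. Pauli blocking thus matters
only for the first few percent of the decays.

We have not computed $y$, which requires the nonlinear evolution of the
transition. The condition $y\ge0.1$ is six percent of $y_{\rm cold}=1.74$, so
it is much weaker than the cold-flaton treatment of Ref.~\cite{HKOS}. That a
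nonthermal population can lower the required $M_1$ is known~\cite{GNRRS}. What
we have shown is that the flaton which dilutes the axions can supply this
population, at an $M_1$ five times below the $10^9$ GeV adopted in
Ref.~\cite{HKOS}.

\section{Summary}

The renormalizable $B-L$ Higgs potential can dilute axion dark radiation with
no cancellation in its quartic coupling. In the range (\ref{range}), the flaton
remains trapped until the temperature is within twenty percent of $\mu/g$.
Because the PQ scalar heats the plasma that traps the flaton, the remaining
axion radiation obeys Eq.~(\ref{main}) for any initial PQ abundance and any PQ
lifetime. This bound is saturated within a factor of about two for short and
long lifetimes. It meets the present limit for a loop-suppressed branching
ratio, even when the PQ scalar lives for $4\times10^5$ Hubble times of thermal
inflation. If the flaton abundance after the transition is at least six percent
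of the cold value, the same model also gives nonthermal leptogenesis with
hierarchical RH neutrinos and $M_1=2\times10^8$ GeV. The dark radiation bound
does not rely on that condition.

\end{document}
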